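\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ul}{\underline}
\newcommand{\be}{\mathbf{e}}

\title[Gelfand triples for arbitrary irreducible characters]
{Gelfand Triples $(G\wr S_{2n},HG_n,\Theta)$ for Arbitrary Irreducible
Characters and Their Spherical Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a finite group. Mizukawa proved that the linear characters of
$HG_n=(G\times S_2)\wr S_n$ induce multiplicity-free characters of
$G\wr S_{2n}$, and he computed their spherical functions. We remove the
hypothesis of linearity. For every $G$ and every $n$ we determine all
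irreducible characters of $HG_n$ with multiplicity-free induction. For $n\ge6$
($n\ge9$ if $G$ is trivial) the non-linear ones form a single family, and these
bounds are sharp. We express the matrix-valued spherical functions of this
family through products of Schur functions, zonal polynomials, $Q$-functions
and explicit marked versions of them.
\end{abstract}
\maketitle

\section{Introduction}
Our subject is harmonic analysis on $SG_{2n}=G\wr S_{2n}$ relative to the
subgroup $HG_n=(G\times S_2)\wr S_n$, where $G$ is any finite group. For an
irreducible character $\Theta$ of $HG_n$, we call $(SG_{2n},HG_n,\Theta)$ a
Gelfand triple if the induced character is multiplicity-free. We want to find
all such $\Theta$ and to compute their spherical functions.

If $G$ is trivial, $HG_n$ is the hyperoctahedral group $H_n$. Its linear
characters give Gelfand triples, which lead to zonal polynomials and Schur's
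$Q$-functions \cite{mac,stem}. Mizukawa extended this theory to every $G$, first
for the trivial character \cite{mzonal} and then for all linear characters
\cite{miz}. The main theorem of \cite{miz} writes the spherical functions as
products of Schur functions, Jack polynomials and $Q$-functions.

Non-linear characters have been studied for trivial $G$. Bessenrodt, Bowman and
Paget \cite{bbp} classified the multiplicity-free plethysms of two Schur
functions, and Turek \cite{turek} treated all irreducible characters of $H_n$
for large $n$. For wreath products, Can, She and Speyer \cite{css} studied strong
Gelfand subgroups, and Scarabotti \cite{sca} classified the multiplicity-free
members of a large class of permutation representations. We know of no earlier
classification for $HG_n$ with $G\neq1$ and $n\ge2$.

Our first result is this classification, with no restriction on $G$, $n$ or
$\Theta$ (Theorems \ref{class} and \ref{small}). It is read off from graphs on
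the set of irreducible characters of $G$. Suppose that $n\ge6$, or that $n\ge9$
if $G=1$. Then a non-linear $\Theta$ gives a Gelfand triple exactly when it is
induced from $HG_{n-1}\times HG_1$, is linear on the first factor, and satisfies
a condition on two of these graphs which does not depend on $n$. We call such
characters \emph{stable}. They exist for every $G$.

Our second result extends the main theorem of \cite{miz} to the stable
characters (Theorem \ref{main}). The product formula acquires a Clebsch--Gordan
matrix of $G$, and at most two of its factors acquire extra variables. These
marked factors are obtained from the classical ones by explicit operators. With
one mark, the Schur-type factors encode Strahov's generalized characters
\cite{str}. In the Schur and zonal cases the operator for one mark is a
specialization of the Lax operator of Nazarov and Sklyanin \cite{ns}, whose
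eigenfunctions are studied in \cite{mm}. Recursions for Jucys--Murphy elements of
the kind we use appear in \cite{fer}. Theorem \ref{main} covers every Gelfand
triple in the range of $n$ stated above. For the exceptional triples below that
range we give the classification but not the spherical functions.

Section 2 fixes notation and recalls known results. Section 3 constructs the
graphs from the case $n=1$. Section 4 contains the classification and the
irreducible decompositions. In Section 5 we compute the marked functions, and in
Section 6 we prove the product formula. Section 7 treats abelian groups, in
particular ${\mathbb Z}/2{\mathbb Z}$.

\section{Preliminaries}
Let $G_*$ be the set of conjugacy classes of $G$ and $G^*$ the set of its
irreducible characters. Put $\zeta_C=|G|/|C|$ for $C\in G_*$. Let
$(R_\chi,V_\chi)$ be a unitary representation affording $\chi\in G^*$. We
identify the signs $\pm$ with $\pm1$, and also with the trivial and sign
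characters of a symmetric group.

For symmetric functions we follow \cite{mac}. For a partition $\lambda$, put
$\lambda^+=\lambda$ and $\lambda^-=\lambda'$, and put $h_k^+=h_k$ and
$h_k^-=e_k$. The Specht module $S^\lambda$ has character $\chi^\lambda$ and
dimension $f^\lambda$. The doubling of a strict partition $\nu$ is
$D(\nu)=(\nu_1,\nu_2,\dots\mid\nu_1-1,\nu_2-1,\dots)$ in Frobenius notation.

The irreducible representations of $SG_N$ are
$$S(\ul\lambda)=\Big(\bigotimes_{\chi\in G^*}V_\chi^{\otimes|\lambda(\chi)|}
\otimes S^{\lambda(\chi)}\Big)\Big\uparrow^{SG_N},
\qquad \sum_\chi|\lambda(\chi)|=N .$$
Take one alphabet for each $\chi$, and define $\ch$ additively by
$\ch S(\ul\lambda)=\prod_\chi s_{\lambda(\chi)}(\chi)$. The words positive,
constituent and multiplicity-free (abbreviated m.f.) refer to this orthonormal
basis. We write $f\ge g$ if $f-g$ is a nonnegative combination of basis
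elements. A constituent \emph{involves} $\chi$ if $\lambda(\chi)\ne\emptyset$.

Let $S_{2n}$ permute $1,\dots,n,1',\dots,n'$, and let $H_n$ be the stabilizer of
the matching $\{\{i,i'\}\}$. We call $(i\,i')$ a \emph{flip}. The group $HG_n$
consists of the elements of $SG_{2n}$ whose permutation lies in $H_n$ and whose
entries at $i$ and $i'$ agree for all $i$. The irreducible characters of
$G\times S_2$ are the pairs $a=(\xi,\epsilon)$ with $\xi\in G^*$ and
$\epsilon=\pm$. Hence those of $HG_n$ are the $\Theta_{\ul\mu}$, where
$\ul\mu=(\mu(a))_a$ has total size $n$. If only one or two of the $\mu(a)$ are
nonempty, we write $[\mu,a]$ or $[\mu,a;\nu,b]$, with $a\ne b$. Throughout,
$$a=(\xi,\epsilon),\qquad b=(\eta,\epsilon').$$
The linear characters of $HG_n$ are the $[(n)^\tau,a]$ with $\xi$ linear and
$\tau=\pm$.

Suppose that an irreducible representation $\theta$ of a subgroup $K$ occurs
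once in an irreducible unitary representation of the whole group. Let $I$ be an
isometric $K$-embedding of $\theta$ in it. The \emph{$\theta$-spherical
function} is $\Omega(x)=I^*xI$. It satisfies
$\Omega(yxy')=\theta(y)\Omega(x)\theta(y')$ for $y,y'\in K$. (For linear
$\theta$ this is the complex conjugate of the function in \cite{miz}.)

\begin{proposition}[{\cite[I.4, I.5, I.8]{mac}}]\label{little}
For alphabets $X$ and $Y$,
$$h_k^\tau[XY]=\sum_{\nu\vdash k}s_\nu(X)s_{\nu^\tau}(Y),\quad
h_k[h_2]=\sum_{\nu\vdash k}s_{2\nu},\quad
e_k[h_2]=\sum_{\nu\vdash k,\ \nu\ \mathrm{strict}}s_{D(\nu)}.$$
Moreover $f[e_2]$ is obtained from $f[h_2]$ by transposing all partitions.
\end{proposition}

\begin{theorem}[\cite{bbp,bb}]\label{known}
Let $\mu$ be neither a row nor a column.
\begin{enumerate}
\item $s_\mu[h_2]$ is m.f.\ if and only if $\mu$ is $(3,1)$, $(4,1)$, $(2,2)$,
$(3,3)$, $(2,2,1)$, or $(2,1^j)$ with $1\le j\le6$.
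\item $s_\mu[XY]$ is m.f.\ if and only if $|\mu|\le4$ or $\mu$ is $(4,1)$ or
$(2,1^3)$.
\end{enumerate}
\end{theorem}
Part (1) is contained in \cite[Theorem 1.1]{bbp}. In (2) the condition is that
$\chi^\mu\chi^\beta$ be m.f.\ for every $\beta$, and the answer is read from the
list in \cite[Theorem 1.1]{bb}. For $|\mu|\ge6$ the partition
$\beta=(|\mu|-3,2,1)$ gives a multiplicity. For $|\mu|=5$ the pair
$(3,2),(3,1,1)$ excludes the cases not listed.

\section{The Graph of the Triple $(SG_2,HG_1,a)$}
The basis elements of degree two are the \emph{links} $s_1(\chi)s_1(\psi)$ with
$\chi\neq\psi$, and the \emph{loops} $h_2^\gamma(\chi)$ of sign $\gamma$. We call
both \emph{edges}, and regard a positive element of degree two as a multigraph
with vertex set $G^*$. The \emph{opposite} $\bar A$ of a loop $A$ is the loop of
the other sign at the same vertex. Put
$$M_a=\ch\big(a\uparrow_{HG_1}^{SG_2}\big),\quad
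N_\xi(\chi,\psi)=\langle\chi\psi,\xi\rangle,\quad
\nu_2^\xi(\chi)=\frac1{|G|}\sum_{g\in G}\overline{\xi(g)}\chi(g^2).$$
Part (1) below is the known branching rule for $G\times S_2\subset G\wr S_2$;
see \cite[Section 3]{miz} and \cite[Section 3.1]{stein}.

\begin{proposition}\label{pleth}
\begin{enumerate}
\item In $M_a$ the link joining $\chi$ and $\psi$ has multiplicity
$N_\xi(\chi,\psi)$, and the loop of sign $\gamma$ at $\chi$ has multiplicity
$\frac12\big(N_\xi(\chi,\chi)+\epsilon\gamma\,\nu_2^\xi(\chi)\big)$.
\item $\ch\big(\Theta_{\ul\mu}\uparrow^{SG_{2n}}\big)=\prod_a s_{\mu(a)}[M_a]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) follows from Frobenius reciprocity, since the symmetric and exterior
squares of $V_\chi$ have characters $\frac12(\chi(g)^2\pm\chi(g^2))$.

For (2), take vector spaces $E_\chi$ of large dimension and put
$W=\bigoplus V_\chi\otimes E_\chi$. Schur--Weyl duality gives
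$W^{\otimes N}=\bigoplus S(\ul\lambda)\otimes\bigotimes_\chi
{\mathbb S}_{\lambda(\chi)}(E_\chi)$, where ${\mathbb S}$ denotes a Schur
functor. So $\ch U$ is the character of $\prod GL(E_\chi)$ on
$\mathrm{Hom}_{SG_N}(U,W^{\otimes N})$. In particular, the multiplicity space
${\mathcal M}_a$ of $a$ in $W\otimes W$ has character $M_a$. The same duality for
the group $G\times S_2$ gives
$\mathrm{Hom}_{HG_n}(\Theta_{\ul\mu},(W\otimes W)^{\otimes n})
=\bigotimes_a{\mathbb S}_{\mu(a)}({\mathcal M}_a)$. Now apply Frobenius
reciprocity.
\end{proof}

We call $M_a$ \emph{simple} if all entries of $N_\xi$ are $0$ or $1$. An edge of
a simple graph is determined by its ends.

\begin{proposition}\label{graph}
Every vertex lies on an edge of $M_a$, and the trivial character is joined to
$\xi$. If $\xi$ is linear, each $\chi$ lies on exactly one edge, whose other end
is $\chi^*=\xi\overline\chi$. If $\xi$ is not linear, some vertex lies on at
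least three edges, counted with multiplicity.
\end{proposition}
\begin{proof}
The number of edges at $\chi$ is $\sum_\psi N_\xi(\chi,\psi)$, and
$\sum_\psi N_\xi(\chi,\psi)\psi=\xi\overline\chi$. This proves all but the last
claim. Let $\xi(1)\ge2$, and suppose that every vertex lies on at most two edges.
In the connected component of the trivial character, choose $\chi$ with $\chi(1)$
maximal. Since $\sum_\psi N_\xi(\chi,\psi)\psi(1)\ge2\chi(1)$, every neighbour
$\psi$ of $\chi$ has $\psi(1)=\chi(1)$. Repeating this, we find that all
characters in the component have the same degree. But the component contains
both $1$ and $\xi$.
\end{proof}

\section{Irreducible Decomposition of Induced Representations}
\subsection{Tests for multiplicities}
\begin{proposition}\label{test}
Let $f$ and $g$ be positive.
\begin{enumerate}
\item If $fs_\beta(\chi)$ is m.f.\ and $0\le k\le\beta_1$, then $fh_k(\chi)$ is
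m.f. Consequently, if $fg$ is m.f.\ and a constituent of $g$ involves the
distinct vertices $\chi_1,\dots,\chi_j$, then $fs_1(\chi_1)\cdots s_1(\chi_j)$ is
m.f.
\item A product of positive elements is not m.f.\ if three of its factors have
constituents involving the same vertex.
\item If $\chi$ is an end of an edge $A$, then $s_\mu[A]s_1(\chi)$ is m.f.\ if
and only if $\mu$ is a row or a column.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The element $f$ is m.f., and so is each $s_\lambda h_k$. It therefore
suffices to prove
$\langle s_\lambda s_\beta,s_\mu s_\beta\rangle\ge
\langle s_\lambda h_k,s_\mu h_k\rangle$.
Let $E_\beta$ be the irreducible $GL_d$-module of highest weight $\beta$, with
$d$ large. The left side is the multiplicity of $E_\mu$ in
$E_\lambda\otimes\mathrm{End}(E_\beta)$. So it is enough to embed
$\mathrm{End}(E_{(k)})=\bigoplus_{j=0}^kE_{(j,0,\dots,0,-j)}$ in
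$\mathrm{End}(E_\beta)$. For $j\le\beta_1$, the $j$-th power of a highest root
vector acts nontrivially on $E_\beta$. This operator is a highest weight vector
of weight $(j,0,\dots,0,-j)$, as required. For the consequence, replace $g$ by
the constituent, and then replace each of its factors by $h_1$ or $h_0$.

(2) Otherwise (1) would show that $s_1^3=s_3+2s_{21}+s_{111}$ is m.f.

(3) Put $\partial_\chi=\partial/\partial p_1(\chi)$; this operator removes a box
in all possible ways. Two partitions have a common upper cover if and only if
they have a common lower cover. Hence, if all constituents of $f$ involve $\chi$,
then $fs_1(\chi)$ is m.f.\ if and only if $\partial_\chi f$ is. For a symmetric
function $u$ we have
$\partial_\chi(u[A])=(\partial u/\partial p_1)[A]\,s_1(\psi)$, where $\psi$ is
the other end of $A$. After $|\mu|$ such steps we reach $f^\mu s_1$, which is
m.f.\ exactly when $f^\mu=1$.
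\end{proof}

Part (2) is Stembridge's observation on triple products \cite{stem2}.

\begin{proposition}\label{one}
Let $A$ be an edge and $k\ge0$.
\begin{enumerate}
\item If $A$ is a link, $h_k^\tau[A]A$ is m.f.\ if and only if $k\le1$.
\item If $A$ is a loop, $h_k[A]A$ is m.f.\ if and only if $k\le1$. The product
$h_k[A]\bar A$ is always m.f.\ and shares no constituent with $h_{k+1}[A]$.
\item If $A$ is a loop, $e_k[A]A$ is m.f.\ if and only if $k\le2$, and
$e_k[A]\bar A$ is m.f.\ if and only if $k\le4$. The first product always shares a
constituent with $e_{k+1}[A]$. The second does so if and only if $k\ge1$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use Proposition \ref{little} and Pieri's rule. The cases $k\le1$ are
immediate, so let $k\ge2$. For loops we may assume $A=h_2$.

(1) The pair $(k,1),(k,1)^\tau$ arises from both $\nu=(k)$ and $\nu=(k-1,1)$.

(2) In $h_k[h_2]h_2$ the partition $(2k,2)$ arises from both $(2k)$ and
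$(2k-2,2)$. The product $h_k[h_2]e_2$ is the sum of the $s_\lambda$ with exactly
two odd parts, each taken once.

(3) Suppose that a strict partition $\beta$ is obtained from a strict partition
$\nu$ by adding a box. Then $D(\beta)/D(\nu)$ is a horizontal strip. It is also a
vertical strip if $\ell(\beta)=\ell(\nu)$. This gives the last two claims. It
also shows that $D(k,1)$ occurs twice in $e_k[h_2]h_2$ for $k\ge3$, from $(k)$
and $(k-1,1)$. Likewise $D(k-1,2)$ occurs twice in $e_k[h_2]e_2$ for $k\ge5$,
from $(k-1,1)$ and $(k-2,2)$. For $k=2$ we have $e_2[h_2]=s_{31}$, so both
products are m.f. For $k=3,4$ the function $e_k[h_2]$ has two constituents, with
second rows $1$ and $3$. Adding vertical strips cannot make them equal.
\end{proof}

\subsection{The classification}
When $\xi$ is linear, let $r$ be the number of edges of $M_a$. Let $n_+$ (resp.\
$n_-$) be the number of loops $A$ of $M_a$ such that $A$ (resp.\ $\bar A$) is an
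edge of $M_b$.

\begin{theorem}\label{class}
Let $n\ge3$, and let $\Theta$ be an irreducible character of $HG_n$. Then
$(SG_{2n},HG_n,\Theta)$ is a Gelfand triple if and only if one of the following
holds.
\begin{enumerate}
\item[(A)] $\Theta$ is linear.
\item[(B)] $\Theta=[(n-1)^\tau,a;(1),b]$, where $\xi$ is linear, $M_b$ is simple,
$M_a$ and $M_b$ have no common link, and one of the following holds:
\begin{enumerate}
\item[(i)] $\tau=+$ and $n_+=0$, or $\tau=-$ and $n_+=n_-=0$;
\item[(ii)] $\tau=-$, $n=3$, and either $n_+=0$ or $(n_+,n_-)=(1,0)$;
\item[(iii)] $\tau=-$, $n\in\{4,5\}$, and $(n_+,n_-)=(0,1)$.
\end{enumerate}
\item[(C)] $\Theta=[\mu,a]$, where $\xi$ is linear and $\mu$ satisfies the
condition in the table.
$$\begin{array}{l|l}
\mu&\text{condition}\\ \hline
(2,2)&r\le3\\
(2,1)&r\le2\\
(2,1,1)&|G|\le2\\
(3,1),\ (4,1),\ (2,1^3)&r=1\\
(2,2,1),\ (3,3),\ (2,1^4),\ (2,1^5),\ (2,1^6)&G=1
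\end{array}$$
\end{enumerate}
\end{theorem}
\begin{proof}
We must decide when $\prod_as_{\mu(a)}[M_a]$ is m.f. We use the expansion
\begin{equation}\label{LR}
s_\mu[A_1+A_2+\cdots]=\sum c^\mu_{\beta^1,\beta^2,\dots}\,
s_{\beta^1}[A_1]s_{\beta^2}[A_2]\cdots
\end{equation}
with Littlewood--Richardson coefficients. For $1\le j\le|\mu|$ it contains a term
$s_\beta[A_1]A_2\cdots A_j$ with $\beta\ne\emptyset$. By Proposition \ref{graph},
if $\mu(a)\ne\emptyset$ then each vertex is involved in some constituent of
$s_{\mu(a)}[M_a]$. So by Proposition \ref{test}(2) we may assume that at most two
of the $\mu(a)$ are nonempty.

\emph{First let $\Theta=[\mu,a]$.} If $\xi$ is not linear, take three edges at
one vertex as $A_1,A_2,A_3$ in \eqref{LR}. Proposition \ref{test}(2) gives a
multiplicity. Let $\xi$ be linear. The edges of $M_a$ are then disjoint. So
$s_\mu[M_a]$ is m.f.\ if and only if each part of \eqref{LR} with fixed sizes
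$|\beta^i|$ is m.f. If $\mu$ is a row or a column, this holds by Proposition
\ref{little}, and we obtain (A).

Let $\mu$ be neither. Theorem \ref{known} must hold for each edge of $M_a$. This
settles $r=1$, since a single loop means $G=1$ and a single link means $|G|=2$.
If $r\ge2$, then $s_{\mu/(1)}[A]$ must also be m.f.\ for each edge $A$. This has
the following consequences.
\begin{itemize}
\item For $\mu=(j,1)$ and $(2,1^j)$ we have $s_{\mu/(1)}=h_{j-1}h_1$ and $e_je_1$
respectively. By Proposition \ref{one}, only $(2,1)$ and $(2,1,1)$ survive, and
the latter only if all edges are loops.
\item For $\mu=(3,3)$ we have $s_{\mu/(1)}=s_{32}$, which Theorem \ref{known}
excludes.
\item For $\mu=(2,2,1)$ all edges are loops, and $s_{\mu/(1)}=e_2^2-e_4$. The
function $(e_2^2-e_4)[h_2]=s_{31}^2-s_{5111}-s_{431}$ contains $s_{521}$ twice.
\end{itemize}
Further,
$c^{(2,1)}_{(1),(1),(1)}=c^{(2,1,1)}_{(1,1),(1),(1)}
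=c^{(2,2)}_{(1),(1),(1),(1)}=2$.
Since a graph $M_a$ consisting of two loops forces $|G|=2$, the conditions in (C)
are necessary. Conversely, let $r\ge2$ and assume these conditions. Each part of
\eqref{LR} is then at most one of
$$s_\mu[A],\quad A^2B,\quad A^2B^2,\quad A^2BC,\quad s_{21}[A]B,\quad
e_2[A]AB,$$
where $A,B,C$ are disjoint edges and $A$ is a loop in the last case. All of these
are m.f.

\emph{Next let $\Theta=[\mu,a;\nu,b]$ with $|\mu|\ge|\nu|$}, so that
$|\mu|\ge2$. Suppose that $s_\mu[M_a]s_\nu[M_b]$ is m.f. By \eqref{LR} and
Proposition \ref{test}(2), no vertex lies on two edges of $M_a$. So $\xi$ is
linear. By Proposition \ref{test}(1) and (3), $\mu$ is a row or a column.

Assume $|\nu|\ge2$. Then the same conclusions hold for $\eta$ and $\nu$. If $M_a$
had a link $A$, some constituent of $s_\nu[M_b]$ would involve both its ends.
Then $s_\mu[A]A$ would be m.f., contrary to Proposition \ref{one}(1). So $M_a$
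has no link, and $\xi=1$. Likewise $\eta=1$, and hence $\epsilon'=-\epsilon$.
Looking at the loops at the trivial character, and transposing if necessary, we
see that $s_\mu[h_2]s_\nu[e_2]$ is m.f. By Proposition \ref{little}, $s_\nu[e_2]$
has a constituent with first row at least $2$. Thus $s_\mu[h_2]h_2$ is m.f., and
Proposition \ref{one} gives $\mu=(1,1)$. By symmetry $\nu=(1,1)$. But
$e_2[h_2]e_2[e_2]=s_{31}s_{211}$ contains $s_{4211}$ twice, a contradiction.

It remains to consider $FM_b$, where $m=n-1\ge2$ and
\begin{equation}\label{F}
F=h_m^\tau[M_a]=\sum_{\sum k_A=m}\ \prod_Ah^\tau_{k_A}[A].
\end{equation}
If $M_b$ is not simple, it has a repeated edge or contains some $s_1(\chi)^2$,
and $FM_b$ is not m.f. Let $M_b$ be simple. Give a basis element the
\emph{charge}
$$\sum_\chi|\lambda(\chi)|\,\chi\ \in\
{\mathbb Z}^{G^*}\big/\langle\chi+\chi^*\mid\chi\in G^*\rangle .$$
This group has a summand ${\mathbb Z}$ for each link of $M_a$ and a summand
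${\mathbb Z}/2{\mathbb Z}$ for each loop. All constituents of $F$ have charge
zero. An edge $B$ has charge zero exactly when it is an edge of $M_a$ or the
opposite of a loop of $M_a$. Otherwise its charge determines its ends.

Let $B$ be an edge of $M_b$ of nonzero charge. Then $FB$ shares no constituent
with $FB'$ for any other edge $B'$ of $M_b$. Moreover $FB$ is m.f. If $B$ joins
two different edges of $M_a$, this follows from Proposition \ref{test}(3).
Otherwise $B$ is a loop at one end of a link $A$. Then it follows from Pieri's
rule, because the constituents of $h_k^\tau[A]$ are distinguished at the other
end of $A$.

Now let $B$ have the same ends as the edge $A$ of $M_a$. By \eqref{F} and
Proposition \ref{one}, $FB$ is m.f.\ exactly in the following cases, in all of
which $A$ is a loop:
$$\tau=+,\ B=\bar A;\qquad \tau=-,\ B=\bar A,\ m\le4;\qquad
\tau=-,\ B=A,\ m=2 .$$
Let $B_1,B_2$ be two such loops, at the vertices of $A_1\ne A_2$. If $FB_1$ and
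$FB_2$ share a constituent, then comparison of degrees gives $k_1,k_2$ with
$k_1+k_2+1\le m$ and
$$\langle h^\tau_{k_i}[A_i]B_i,\ h^\tau_{k_i+1}[A_i]\rangle\neq0\qquad(i=1,2).$$
Conversely, such a pair with $k_1+k_2+1=m$ gives a common constituent. By
Proposition \ref{one}, this never happens for $\tau=+$. For $\tau=-$ it happens
exactly when $m\ge1+\#\{i\mid B_i=\bar A_i\}$. So for $\tau=-$ two such loops are
allowed only if $m=2$ and both are opposite loops. These are the conditions in
(B).
\end{proof}

\begin{definition}
A character of type (B)(i) is called \emph{stable}. It has degree $n\,\eta(1)$.
\end{definition}
Thus only linear and stable characters occur if $G\ne1$ and $n\ge6$, or if $G=1$
and $n\ge9$. Case (C) shows that neither bound can be lowered: take $\mu=(4,1)$
with $|G|=2$ and $\xi\ne1$, or $\mu=(2,1^6)$ with $G=1$.

\begin{example}
For every $G$, the character $[(n-1),(1,+);(1),(1,-)]$ is stable if all
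irreducible characters of $G$ are real. In general, the conditions in (B)(i) hold
for all signs whenever $\xi$ is linear, $M_b$ is simple and $\eta\overline\xi$
occurs in no $\chi\overline\chi$. For instance, let $G\subset SU(2)$ be finite and
non-abelian, let $\xi=1$, and let $\eta$ be the natural character. Then $M_b$ is
the McKay graph, which is simple. Since $-1\in G$, the character $\eta$ occurs in
no $\chi\overline\chi$. We obtain Gelfand triples with $\Theta(1)=2n$ for all
$n\ge3$.
\end{example}

\begin{theorem}\label{small}
For $n\le2$, the triple $(SG_{2n},HG_n,\Theta)$ is a Gelfand triple exactly in
the following cases.
\begin{enumerate}
\item $\Theta=[(1),a]$, and $M_a$ has no repeated edge.
\item $\Theta=[(1),a;(1),b]$, the graphs $M_a$ and $M_b$ are simple and have at
most one common edge, and the matrices $N_\xi^2$ and $N_\eta^2$ have no nonzero
off-diagonal position in common.
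\item $\Theta=[(2)^\tau,a]$, the graph $M_a$ is simple, and every $2\times2$
submatrix of $N_\xi$ consisting of ones is principal, with the signs of its two
loops having product $-\tau$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is the definition of $M_a$. For the other parts, note that a product of
two edges is m.f.\ by Pieri's rule. Consider edges $A,A',B,B'$ whose ends are
respectively
\begin{equation}\label{sq}
\{x,y\},\quad\{x,z\},\quad\{w,z\},\quad\{w,y\}\qquad(y\neq z).
\end{equation}
Then $AB$ and $A'B'$ share a constituent. Indeed, the coproduct $\Delta$ adjoint
to multiplication satisfies
$\Delta(AB)\ge s_1(x)s_1(z)\otimes s_1(y)s_1(w)\ge A'\otimes B'$.

(2) Simplicity is necessary, as in the previous proof. Assume it. Two common
edges give a repeated term in $M_aM_b$. A common off-diagonal position $(y,z)$
gives \eqref{sq} with $A,A'$ in $M_a$ and $B,B'$ in $M_b$. Conversely, suppose
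that two different terms $AB$ and $A'B'$ share a constituent. They have the same
multiset of ends, so $A\ne A'$. If $A$ and $A'$ meet, we have \eqref{sq}. If they
do not, both products are basis elements, and $B=A'$, $B'=A$.

(3) We have $h_2^\tau[M_a]=\sum_Ah_2^\tau[A]+\sum_{\{A,B\}}AB$, and each term is
m.f. A repeated edge gives a multiplicity. So does a pair of opposite loops,
because $h_2[h_2+e_2]\ge2s_{22}$ and $e_2[h_2+e_2]\ge2s_{31}$. Let $M_a$ be
simple. Two different terms with the same multiset of ends are exactly a
configuration \eqref{sq} with $x\neq w$. This is a submatrix of ones with rows
$x,w$ and columns $y,z$. If it is not principal, then $A\ne B$ and $A'\ne B'$, and
the terms share a constituent. If it is principal, the terms are a product of two
loops and $h_2^\tau[A]$ for the link $A$ between them. By Proposition
\ref{little}, they share a constituent exactly when the signs of the loops have
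product $\tau$.
\end{proof}

\subsection{Constituents for stable characters}
Fix a stable character $\Theta=[(m)^\tau,a;(1),b]$, where $m=n-1$. We say that an
edge $A$ of $M_a$ has \emph{type S} if it is a link. A loop has \emph{type Z} if
$\tau=+$ and \emph{type Q} if $\tau=-$. A partition $\kappa$ has \emph{rank $k$}
in type S, Z or Q if it equals $\nu$, $2\nu$ or $D(\nu)$ respectively, with
$\nu\vdash k$. Let $\epsilon_A$ be the sign of $A$ if $A$ is a loop, and $+$ if
$A$ is a link.

\begin{definition}\label{label}
A \emph{label} consists of an edge $B$ of $M_b$ and, for each edge $A$ of $M_a$,
partitions $\kappa_A\subset\lambda_A$ with the following properties.
\begin{enumerate}
\item $\kappa_A$ has rank $k_A$ in the type of $A$, and $\sum k_A=m$.
\item $s_A=|\lambda_A/\kappa_A|$ is the number of ends of $B$ lying on $A$, the
end of a loop being counted twice.
\item If $s_A=2$, so that $B$ is a loop of some sign $\epsilon_B$, then
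$\lambda_A/\kappa_A$ is a horizontal or a vertical strip according as
$\gamma=\epsilon_A\epsilon_B$ is $+$ or $-$.
\end{enumerate}
Let $\chi_A$ be the end of $A$ lying on $B$ if $s_A>0$, and a fixed end of $A$
otherwise. The label defines $\ul\lambda$ by
$\lambda(\chi_A)=\lambda_A^{\epsilon_A}$ and, for a link,
$\lambda(\chi_A^*)=\kappa_A^\tau$.
\end{definition}
By stability, $s_A=2$ occurs only in type S, or in type Z with $\gamma=-$.
Applying Proposition \ref{little} and Pieri's rule to \eqref{F}, we obtain the
decomposition.

\begin{theorem}
For stable $\Theta$ we have $\Theta\uparrow^{SG_{2n}}=\bigoplus S(\ul\lambda)$,
summed over all labels. Different labels give different $\ul\lambda$.
\end{theorem}

\section{Spherical Functions with Marked Points}
Fix a type, a rank $k$ and a number $s\in\{0,1,2\}$. If $s=2$, fix also a sign
$\gamma$, and assume that the type is S, or that it is Z and $\gamma=-$. Put
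$\alpha=1$ in type S and $\alpha=2$ otherwise, and put $q=\alpha k$. The group
$S_q$ permutes $1,\dots,k$, together with $1',\dots,k'$ if $\alpha=2$. The group
$S_{q+s}$ permutes in addition the \emph{marks} $o_1,\dots,o_s$. Put
$w=(o_1\,o_2)$. In types Z and Q, let $\pi$ be the linear character of $H_k$ which
is $1$ on flips and $\tau$ on each $(i\,j)(i'\,j')$.

Let ${\mathcal F}$ be the space of functions $\varphi$ on $S_{q+s}$ such that:
\begin{itemize}
\item in type S, $\varphi$ is invariant under conjugation by $S_k$;
\item in types Z and Q, $\varphi(yxy')=\pi(yy')\varphi(x)$ for $y,y'\in H_k$;
\item if $s=2$, then $\varphi(wx)=\gamma\varphi(x)$.
\end{itemize}
A permutation is \emph{reduced} if it fixes all primed points and has the marks
in distinct cycles. Its \emph{shape} is $(l;\rho)$, where the cycle through $o_j$
has length $l_j+1$ and $\rho$ lists the lengths of the other cycles in
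$\{1,\dots,k\}$. The value of $\varphi\in{\mathcal F}$ at a reduced permutation
depends only on the shape. Put
$$\Phi(\varphi)=\alpha^kk!\sum_{l,\rho}
\frac{\varphi(l;\rho)}{\alpha^{\ell(\rho)}z_\rho}\,
t_1^{l_1}\cdots t_s^{l_s}p_\rho .$$

Let $\kappa$ have rank $k$. Let $\be_\kappa$ be the central idempotent of
$S^\kappa$ in ${\mathbb C}S_q$, multiplied in types Z and Q by the idempotent of
$\pi$. Put $\be=\be_\kappa(1+\gamma w)/2$ if $s=2$, and $\be=\be_\kappa$
otherwise. Let ${\mathcal P}$ be the set of $\lambda\supset\kappa$ with
$|\lambda/\kappa|=s$, subject for $s=2$ to the strip condition of Definition
\ref{label}(3). These are the $\lambda$ with $\be S^\lambda\ne0$. For
$\lambda\in{\mathcal P}$ define
$$\varphi_{\lambda/\kappa}(x)=\frac{\chi^\lambda(x\be)}{\chi^\lambda(\be)}
\in{\mathcal F},\qquad J_{\lambda/\kappa}=\Phi(\varphi_{\lambda/\kappa}).$$
For $s=0$ we write $J_\kappa$. These are the classical functions
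(\cite[I.7, VII.2]{mac}, \cite{stem}; see also \cite[Section 6]{miz}):
\begin{equation}\label{classical}
J_\kappa=\begin{cases}
(k!/f^\nu)\,s_\nu&(\text{type S},\ \kappa=\nu),\\
J^{(2)}_\nu&(\text{type Z},\ \kappa=2\nu),\\
(k!/g^\nu)\,Q_\nu|_{p_r\mapsto p_r/2}&(\text{type Q},\ \kappa=D(\nu)).
\end{cases}
\end{equation}
Here $J^{(2)}_\nu$ is the zonal polynomial, and $g^\nu$ is the number of shifted
standard tableaux of shape $\nu$.

We first describe the double cosets when $\alpha=s=2$. Let $P$ be the matching
$\{\{i,i'\}\mid i\le k\}$. For $x\in S_{2k+2}$, the graph $P\cup x^{-1}P$ consists
of even cycles and two paths, which may be single points. We call $x$
\emph{folded} if one path joins $o_1$ to $o_2$. In that case the other path joins
$x^{-1}o_1$ to $x^{-1}o_2$, and both have odd length. Otherwise each path has even
length and runs from a mark to some $x^{-1}o_j$. An element of $SG_{2k+2}$ is
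\emph{folded} if its permutation is. It is \emph{reduced} if its permutation is
reduced and its entries at $1',\dots,k'$ are $1$.

\begin{proposition}\label{coset}
\begin{enumerate}
\item If $x\in SG_{2k+2}$ is not folded, its double coset under
$HG_k\times HG_1$ contains a reduced element.
\item In type Z with $s=2$, every $\varphi\in{\mathcal F}$ vanishes on folded
permutations.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Take alternate vertices on each cycle, and the vertices at odd distance from
the mark on each path. This set $Y$ and its image $xY$ are both transversals of
$P$. After multiplying $x$ by flips on both sides, we may therefore assume that it
preserves $\{1',\dots,k'\}$. Multiplication by an element of the diagonal subgroup
$G\wr S_k\subset HG_k$ makes $x$ trivial at these places. If the marks now lie in
one cycle, multiply by $w$.

(2) Let $y$ reverse the path from $x^{-1}o_1$ to $x^{-1}o_2$ and fix all other
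points. It preserves $P$ and $x^{-1}P$. So $y\in H_k$ and $xyx^{-1}\in H_kw$.
Hence $\varphi(x)=\varphi(xy)=\varphi(xyx^{-1}\cdot x)=-\varphi(x)$.
\end{proof}

For $s\ge1$ we define operators on the polynomials in the $t_j$ and $p_r$. In
type Q, only odd $r$ are used. Put
$$L_1=\sum_{r\ge1}\Big(p_r\,t_1^{-r}+\alpha r\,t_1^r
\frac{\partial}{\partial p_r}\Big)+E_0+\gamma E_1,$$
where negative powers of $t_1$ are discarded. The operators $E_0$ and $E_1$
commute with the $p_r$ and are given by
$$E_0(t_1^{l_1}t_2^{l_2})=\sum_{r=1}^{l_1}\tau^{r-1}\,t_1^{l_1}t_2^{l_2},\qquad
E_1(t_1^{l_1}t_2^{l_2})=\sum_{j=1}^{l_2}t_1^{l_2-j}t_2^{l_1+j}.$$
The term $E_0$ is omitted in type S. If $s=1$, the variable $t_2$ and the term
$\gamma E_1$ are omitted. If $s=2$, let $W$ be $\gamma$ times the interchange of
$t_1$ and $t_2$, and put $L_2=WL_1W+W$. The content of the box $(i,j)$ is $j-i$.

\begin{theorem}\label{marked}
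Let $s\in\{1,2\}$ and $\lambda\in{\mathcal P}$. Let $c_1,\dots,c_s$ be the
contents of the boxes of $\lambda/\kappa$. Let ${\mathcal Z}$ be the set of all
other contents occurring in some $\mu/\kappa$ with $\mu\in{\mathcal P}$. Then
$$J_{\lambda/\kappa}=\binom{q+s}{s}\frac{f^\kappa}{f^\lambda}\,
\prod_{z\in{\mathcal Z}}\prod_{j=1}^s\frac{L_j-z}{c_j-z}\ J_\kappa .$$
\end{theorem}
\begin{proof}
Consider the Jucys--Murphy elements $X_1=\sum_u(u\,o_1)$, where $u$ runs over the
$q$ unmarked points, and $X_2=wX_1w+w$. They and $w$ commute with $S_q$, so they
act on ${\mathcal F}$ by $(y\varphi)(x)=\varphi(xy)$. We first show that $\Phi$
turns $X_j$ into $L_j$. Since $\varphi(xw)=\gamma\varphi(wxw)$, it turns $w$ into
$W$. So it suffices to treat $X_1$.

We need one identity in types Z and Q. Let $x=yx_0$ be reduced, where $y$ is an
unmarked cycle of length $r$ through $i$ and $x_0$ is the product of the other
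cycles. Let $y'$ be the primed copy of $y$. Conjugate $x(i'\,o_1)$ by the flips at
all points of $y$, and multiply on the left by $(yy')^{-1}\in H_k$. The result is
$y^{-1}x_0(i\,o_1)$, which has the same shape as $x(i\,o_1)$. Hence
\begin{equation}\label{flip}
\varphi(x(i'\,o_1))=\tau^{r-1}\varphi(x(i\,o_1)).
\end{equation}
The same operations applied to $x$ give $\varphi(x)=\tau^{r-1}\varphi(x)$. So in
type Q, $\varphi(l;\rho)=0$ unless all parts of $\rho$ are odd.

Let $x$ be reduced of shape $(l;\rho)$, with $\rho$ odd in type Q. We sort the
terms of $(X_1\varphi)(x)$ by the cycle containing $i$.
\begin{itemize}
\item \emph{An unmarked cycle of length $r$.} Then $x(i\,o_1)$ merges this cycle
with the cycle of $o_1$. By \eqref{flip}, $i'$ contributes the same value when
$\alpha=2$. These terms give $\alpha r\,t_1^r\,\partial/\partial p_r$.
\item \emph{The cycle of $o_1$.} Then $x(i\,o_1)$ splits off an unmarked cycle
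through $i$, and each length $r=1,\dots,l_1$ occurs once. This gives
$p_rt_1^{-r}$. Since $(i'\,o_1)=(i\,o_1)(i'\,o_1)(i\,i')$, the identity
\eqref{flip} applied to $x(i\,o_1)$ gives
$\varphi(x(i'\,o_1))=\tau^{r-1}\varphi(x)$. This gives $E_0$.
\item \emph{The cycle of $o_2$}, say $i=x^j(o_2)$ with $1\le j\le l_2$. Then
$wx(i\,o_1)$ is reduced, with $(l_1,l_2)$ replaced by $(l_2-j,l_1+j)$. This gives
$\gamma E_1$. In $P\cup x^{-1}P$, the path from $o_2$ enters $i'$ along an edge of
$x^{-1}P$. For $x(i'\,o_1)$ this edge ends at $o_1$ instead. So $x(i'\,o_1)$ is
folded and contributes $0$.
\end{itemize}
Make the monomials $t^lp_\rho$ orthogonal, with squared norms
$\alpha^{\ell(\rho)}z_\rho$. Then
$\langle\Phi(\varphi),t^lp_\rho\rangle=\alpha^kk!\,\varphi(l;\rho)$, and we have
shown that
$\langle\Phi(X_1\varphi),t^lp_\rho\rangle
=\langle\Phi(\varphi),L_1t^lp_\rho\rangle$.
The two terms under the sum in $L_1$ are adjoint to each other, and $E_0$ and
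$E_1$ are symmetric. So $L_1$ is self-adjoint, and
$\Phi(X_1\varphi)=L_1\Phi(\varphi)$.

The Jucys--Murphy elements act on the Young basis by contents \cite{ov}. Hence
$\prod_j(X_j-z)$ acts on $\be S^\lambda$ by the scalar $\prod_j(c_j-z)$. It
follows that $\prod_j(L_j-z)$ multiplies $J_{\lambda/\kappa}$ by this scalar, and
similarly for every $\mu\in{\mathcal P}$. The $s$ contents of $\mu/\kappa$ are
distinct and determine $\mu$. So the double product in the theorem fixes
$J_{\lambda/\kappa}$ and kills $J_{\mu/\kappa}$ for $\mu\ne\lambda$.

Finally, the regular character gives
$\sum_\mu f^\mu\chi^\mu(x\be)=(q+s)!\,\be(x^{-1})$, where $\be(y)$ is the
coefficient of $y$ in $\be$. For reduced $x$ this vanishes unless $x\in S_q$. For
$x\in S_q$ it equals $\binom{q+s}{s}f^\kappa\chi^\kappa(x\be_\kappa)$. Since
$\chi^\mu(\be)=\chi^\kappa(\be_\kappa)$ for $\mu\in{\mathcal P}$, we get
$$\sum_{\mu\in{\mathcal P}}f^\mu J_{\mu/\kappa}
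=\binom{q+s}{s}f^\kappa J_\kappa .$$
Apply the double product to both sides.
\end{proof}

\begin{example}
In type Z with $k=1$ and $s=2$, we have $J_{(3,1)/(2)}=p_1+t_1+t_2$ and
$J_{(2,1,1)/(2)}=p_1-t_1-t_2$. In type Q with $k=2$ and $s=1$, we have
$J_{(4,1)/(3,1)}=p_1^2+3t_1p_1+2t_1^2$.
\end{example}

\section{Multi-Partition Version of Marked Symmetric Functions}
Let $\Theta=[(m)^\tau,a;(1),b]$ be stable. It is induced from the representation
$\theta=[(m)^\tau,a]\otimes b$ of $K=HG_m\times HG_1$ on $V_\eta$. The marks are
now $o_1=n$ and $o_2=n'$. Fix a label, and let
$\Omega:SG_{2n}\to\mathrm{End}(V_\eta)$ be the $\theta$-spherical function of the
corresponding $S(\ul\lambda)$. Let $y_1,\dots,y_n$ represent $HG_n/K$. By
Frobenius reciprocity and Schur's lemma, the $\Theta$-spherical function is the
block matrix $(\Omega(y_i^{-1}xy_j))_{i,j}$. So it suffices to determine $\Omega$.

A reduced element $x\in SG_{2n}$ has the following data. The cycle through $o_j$
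has length $l_j+1$, and $g_j\in G$ is the entry of $x^{l_j+1}$ at $o_j$. For
$C\in G_*$, the partition $\rho(C)$ lists the lengths of the other cycles in
$\{1,\dots,m\}$ whose cycle product lies in $C$. The proof below shows that
$\Omega(x)$ depends only on these data, and we denote it by
$\Omega(l,g;\ul\rho)$. Take power sums $p_r(C)$ for $C\in G_*$, and put
$$CH(\Omega)(g_1,g_2)=\sum_{l,\ul\rho}\Omega(l,g;\ul\rho)\,t_1^{l_1}t_2^{l_2}
\prod_{C\in G_*}\frac{p_{\rho(C)}(C)}{z_{\rho(C)}\,\zeta_C^{\ell(\rho(C))}} .$$

Let $\chi_1,\chi_2$ be the ends of $B$. Let
$\Gamma:V_\eta\to V_{\chi_1}\otimes V_{\chi_2}$ be an isometric $G$-map, which is
unique up to a scalar because $M_b$ is simple. Put
$$T(g_1,g_2)=\Gamma^*\big(R_{\chi_1}(g_1)\otimes R_{\chi_2}(g_2)\big)\Gamma .$$
For an edge $A$ of $M_a$, put
$$p_r(A)=\epsilon_A^{r-1}\sum_{C\in G_*}
\frac{\chi_A(C)+\tau^{r-1}\chi_A^*(C)}{\zeta_C}\,p_r(C).$$
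Let $J(A)$ be the function $J_{\lambda_A/\kappa_A}$ of the type of $A$, with
$p_r$ replaced by $p_r(A)$. Its $s_A$ extra variables are replaced by the
$\epsilon_At_j$ for those $j$ such that $\chi_j$ lies on $A$. We can now state
our main theorem.

\begin{theorem}\label{main}
The function $\Omega$ vanishes on folded elements. Every other double coset of
$K$ contains a reduced element, and the values there are given by
$$2^mm!\;CH(\Omega)(g_1,g_2)=\mathrm{Sym}\Big(T(g_1,g_2)
\prod_{A}\frac{J(A)}{\chi_A(1)^{k_A}}\Big).$$
Here $A$ runs over the edges of $M_a$, and $\mathrm{Sym}$ averages over the
interchange of $(g_1,t_1)$ and $(g_2,t_2)$. At most two of the $J(A)$ are marked,
and they are given by Theorem \ref{marked}. The others are the classical
functions \eqref{classical}.
\end{theorem}
\begin{proof}
We have $S(\ul\lambda)=\bigoplus_cU_c$. Here $c$ runs over the colourings of the
$2n$ points by $G^*$ which use each $\chi$ exactly $|\lambda(\chi)|$ times, and
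$$U_c=\bigotimes_uV_{c(u)}\otimes\bigotimes_\chi S^{\lambda(\chi)},$$
with $S^{\lambda(\chi)}$ taken for the symmetric group of $c^{-1}(\chi)$. An
element with permutation $\sigma$ maps $U_c$ to $U_{c\sigma^{-1}}$.

Let ${\mathcal C}$ consist of the colourings such that $c(i')=c(i)^*$ for $i\le m$
and the marks carry the ends of $B$. In such a colouring, $k_A$ of the $m$ pairs
carry the ends of $A$. The set ${\mathcal C}$ is one $K$-orbit, and
\begin{equation}\label{orbit}
|{\mathcal C}|=\frac{\delta\,2^mm!}{\prod_A\alpha_A^{k_A}k_A!}.
\end{equation}
Here $\alpha_A$ is the value of $\alpha$ for the type of $A$, and $\delta$ is $2$
if $B$ is a link and $1$ if $B$ is a loop.

For $c\in{\mathcal C}$, define an isometry $I_c:V_\eta\to U_c$ as the tensor
product of the following items. Each is unique up to a scalar of modulus one.
\begin{itemize}
\item For $i\le m$, a unit vector $f_i\in V_{c(i)}\otimes V_{c(i')}$ on which $G$
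acts by $\xi$.
\item An isometric $G$-map $V_\eta\to V_{c(o_1)}\otimes V_{c(o_2)}$.
\item For a loop $A$, a unit vector $v_A$ in the line
$\be S^{\lambda_A}\otimes\epsilon_A$.
\item For a link $A$, a unit vector
$v_A\in\be S^{\lambda_A}\otimes S^{\kappa_A^\tau}$ on which the diagonal $S_{k_A}$
acts by $\tau$. Here the pairs identify $c^{-1}(\chi_A^*)$ with the unmarked
points of $c^{-1}(\chi_A)$.
\end{itemize}
We check on generators that $I_c$ commutes with the stabilizer of $c$ in $K$. This
is clear for the entries from $G$. A colour-preserving exchange of two pairs fixes
the product of the $f_i$ and multiplies $v_A$ by $\tau$. This agrees with
$\theta$, since such an exchange involves zero or two flips, up to the flips
treated next. A flip of a pair belonging to a loop $A$ multiplies $f_i$ by
$\nu_2^\xi(\chi_A)$ and $v_A$ by $\epsilon_A$. The product of these signs is
$\epsilon$ by Proposition \ref{pleth}(1). If $B$ is a loop, $w$ acts in the same
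way by $\nu_2^\eta(\chi_1)\epsilon_B=\epsilon'$. Summing over the orbit, we find
that for suitable choices of the scalars
$$I=|{\mathcal C}|^{-1/2}\sum_{c\in{\mathcal C}}I_c$$
is an isometric $K$-map. Therefore, if $x$ has permutation $\sigma$,
\begin{equation}\label{sum}
\Omega(x)=|{\mathcal C}|^{-1}\sum_{c,\ c\sigma^{-1}\in{\mathcal C}}
I_{c\sigma^{-1}}^*\,x\,I_c .
\end{equation}

For a colouring $c$ in this sum, the two ends of each edge of $P\cup\sigma^{-1}P$
have colours of the form $\chi,\chi^*$. Suppose that $x$ is folded. The odd path
from $o_1$ to $o_2$ gives $c(o_2)=c(o_1)^*$. By stability, $B=\bar A$ for a loop
$A$ of type Z, and both paths have colour $\chi_A$. The term of $c$ then has a
factor $\pm\varphi_{\lambda_A/\kappa_A}(y)$ with $y$ folded. This is zero by
Proposition \ref{coset}(2), which proves the first assertion. The second is
Proposition \ref{coset}(1).

Let $x$ be reduced. Since $\sigma$ fixes $1',\dots,m'$, a colouring in
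\eqref{sum} satisfies $c(\sigma^{-1}i)=c(i)$ for all $i\le m$. Each cycle contains
at most one mark, so $c$ is constant on cycles, and $c\sigma^{-1}=c$. Suppose that
$c(o_j)=\chi_j$ for $j=1,2$. If $B$ is a link, the remaining colourings give the
other term of $\mathrm{Sym}$. If $B$ is a loop, the two terms of $\mathrm{Sym}$
are equal. We compute $I_c^*xI_c$ factor by factor.

By Schur's lemma, $\langle(Y\otimes1)f_i,f_i\rangle=\mathrm{tr}\,Y/c(i)(1)$ for
$Y\in\mathrm{End}(V_{c(i)})$. So on the factors $V_{c(u)}$ we take normalized
partial traces over the places $1,\dots,m$. The result is
$$T(g_1,g_2)\prod_A\chi_A(1)^{-k_A}\prod_{y}c(y)(C_y).$$
Here $y$ runs over the unmarked cycles in $\{1,\dots,m\}$, and $c(y)$ and $C_y$
are the colour of $y$ and the class of its cycle product.

Let $(l_A;\rho_A)$ be the shape formed by the cycles whose colours lie on $A$. For
a loop $A$, the vector $v_A$ contributes
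$\varphi_{\lambda_A/\kappa_A}(l_A;\rho_A)$, times $\epsilon_A^{r-1}$ for each of
these cycles of length $r$. For a link $A$, let $\sigma_1$ and $\sigma_2$ be the
products of the cycles of colour $\chi_A$ and $\chi_A^*$. Under the identification
above they have disjoint supports. Thus $v_A$ contributes
$$\langle(\sigma_1,\sigma_2)v_A,v_A\rangle
=\tau(\sigma_2)\langle(\sigma_1\sigma_2^{-1},1)v_A,v_A\rangle
=\tau(\sigma_2)\,\varphi_{\lambda_A/\kappa_A}(l_A;\rho_A),$$
where the last step is Schur's lemma again.

Now sum over the colours on $A$ which an unmarked cycle can carry. A cycle of
length $r$ and class $C$ receives the weight
$$\alpha_A^{-1}\epsilon_A^{r-1}\big(\chi_A(C)+\tau^{r-1}\chi_A^*(C)\big).$$
(In type Q this holds for odd $r$, and even $r$ do not contribute.) Insert these
values in the definition of $CH(\Omega)$. By the multinomial theorem, the sum over
$\ul\rho$ and over the distributions of cycles among the edges factors as
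$$\prod_A\ \sum_{l_A,\rho_A}
\frac{\varphi_{\lambda_A/\kappa_A}(l_A;\rho_A)}
{\alpha_A^{\ell(\rho_A)}z_{\rho_A}}\,(\epsilon_At)^{l_A}\,p_{\rho_A}(A)
=\prod_A\frac{J(A)}{\alpha_A^{k_A}k_A!}.$$
Together with \eqref{orbit} and \eqref{sum}, this gives the formula.
\end{proof}

If $B$ and the marks are deleted, the same proof applies to the linear character
$[(m)^\tau,a]$ of $HG_m$. It gives
$2^mm!\,CH(\Omega)=\prod_A\chi_A(1)^{-k_A}J(A)$ with classical factors only. This
is the product formula of \cite{miz}, in a different normalization.

\section{The Case of Abelian Groups}
Let $G$ be abelian. All the graphs are simple. If $\eta\ne\xi$, no edge of $M_b$
has the same ends as an edge of $M_a$, so every choice of $\epsilon,\epsilon',\tau$
is stable. If $\eta=\xi$, then $\epsilon'=-\epsilon$. Stability then means that
$\tau=+$ and that $M_a$ has no link, that is, $\xi=1$ and $G$ has exponent at most
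$2$. So there are $8|G|(|G|-1)$ stable characters, and two more if $G$ has
exponent at most $2$.

In particular, let $G={\mathbb Z}/2{\mathbb Z}=\{1,-1\}$, so that
$SG_{2n}\cong H_{2n}$. For $n\ge6$ there are exactly $26$ Gelfand triples: the $8$
linear ones of \cite{miz} and $18$ with $\Theta(1)=n$. As an illustration, take
$\xi\ne1$, $\eta=1$ and $\epsilon=\epsilon'=\tau=+$. Then $M_a$ is a single link
$A$, and $p_r(A)=p_r(\{1\})$. The constituents are $S(\lambda,\kappa)$ and
$S(\kappa,\lambda)$, where $\kappa\vdash n-1$, $\lambda/\kappa$ is a horizontal
strip of size two, and the first entry belongs to the trivial character. For
$S(\lambda,\kappa)$ we have $T=1$. Theorem \ref{main} shows that
$\Omega(l,g;\ul\rho)=0$ unless $\rho(\{-1\})=\emptyset$, and in that case
$$\Omega(l,g;\ul\rho)=2^{\ell(\rho)-n+1}\,\varphi_{\lambda/\kappa}(l;\rho),
\qquad\rho=\rho(\{1\}).$$
In \cite[Section 7]{miz} the corresponding linear case gives a rescaled character
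table of $S_n$. Here it is replaced by the table of partial traces of the
representations of $S_{n+1}$ relative to $S_{n-1}\times S_2$.

\begin{thebibliography}{99}
\bibitem{bb} C. Bessenrodt and C. Bowman, Multiplicity-free Kronecker products of
characters of the symmetric groups, Adv. Math. 322 (2017); arXiv:1609.03596.
\bibitem{bbp} C. Bessenrodt, C. Bowman and R. Paget, The classification of
multiplicity-free plethysms of Schur functions, Trans. Amer. Math. Soc. 375
(2022); arXiv:2001.08763.
\bibitem{css} M. B. Can, Y. She and L. Speyer, Strong Gelfand subgroups of
$F\wr S_n$, arXiv:2005.11200.
\bibitem{fer} V. F\'eray, On complete functions in Jucys--Murphy elements,
arXiv:1009.0144.
\bibitem{mac} I. G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed.,
Oxford University Press, 1995.
\bibitem{mm} R. Mickler and A. Moll, Spectral theory of the Nazarov--Sklyanin Lax
operator, arXiv:2211.01586.
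\bibitem{mzonal} H. Mizukawa, Zonal polynomials for wreath products, J. Algebraic
Combin. 25 (2007), 189--215.
\bibitem{miz} H. Mizukawa, Wreath product generalizations of the triple
$(S_{2n},H_n,\varphi)$ and their spherical functions, arXiv:0908.3056.
\bibitem{ns} M. Nazarov and E. Sklyanin, Integrable hierarchy of the quantum
Benjamin--Ono equation, SIGMA 9 (2013), 078.
\bibitem{sca} F. Scarabotti, Permutation representations of wreath products of
finite groups, arXiv:2611.40046.
\bibitem{stein} I. Stein, The representation theory of the wreath product of a
finite group with the monoid of all partial functions on a finite set as an
EI-category algebra, arXiv:2606.25677.
\bibitem{stem} J. R. Stembridge, On Schur's $Q$-functions and the primitive
idempotents of a commutative Hecke algebra, J. Algebraic Combin. 1 (1992), 71--95.
\bibitem{stem2} J. R. Stembridge, Multiplicity-free products of Schur functions,
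Ann. Comb. 5 (2001), 113--121.
\bibitem{str} E. Strahov, Generalized characters of the symmetric group, Adv.
Math. 212 (2007); arXiv:math/0605029.
\bibitem{turek} P. Turek, Multiplicity-free induced characters of symmetric
groups, arXiv:2309.07761.
\bibitem{ov} A. M. Vershik and A. Yu. Okounkov, A new approach to the
representation theory of the symmetric groups II, arXiv:math/0503040.
\end{thebibliography}
\end{document}
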